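\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ba}{{\boldsymbol{\alpha}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ii}{\sqrt{-1}}
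\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{{\mathrm{par}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Goldman systems and bending systems\\ for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every compact simply connected simple Lie group, we determine the weights for which the moduli space of parabolic bundles on the projective line is isomorphic, as a stratified symplectic space, to the polygon space with the same weights. The isomorphism can be chosen to identify the Goldman system with the bending system. For larger weights it survives on the complement of a theta divisor.
\end{abstract}

\section{Introduction}

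Let $G$ be a compact simply connected simple Lie group with Lie algebra $\g$, maximal torus $T$, and closed Weyl chamber $\ft_+\subset\ft$. Roots are regarded as real linear forms, so that $x\in\ft$ acts on the root space $\g_\beta$ by $2\pi\ii\,\beta(x)$. Let $\theta$ be the highest root, normalize the invariant inner product by $\la\theta^\vee,\theta^\vee\ra=2$, and set $A=\{\alpha\in\ft_+\mid\theta(\alpha)<1\}$. We write $x^+\in\ft_+$ and $g^+\in\overline A$ for the points representing the conjugacy classes of $x\in\g$ and $g\in G$. For $n\ge3$ and $\ba=(\alpha_1,\dots,\alpha_n)$, put
\begin{align*}
 \tN_\ba&=\{g\in G^n\mid g_i^+=\alpha_i,\ g_1\cdots g_n=1\},&\cN_\ba&=\tN_\ba/G,\\
 \tM_\ba&=\{y\in\g^n\mid y_i^+=\alpha_i,\ y_1+\dots+y_n=0\},&\cM_\ba&=\tM_\ba/G.
\end{align*}
For $\ba\in A^n$, the space $\cN_\ba$ is the moduli space of semistable parabolic $G_\C$-bundles on $\PP^1$ \cite{MS,TW}, and $\cM_\ba$ is the {\em polygon space}. Both are stratified symplectic spaces. By an {\em isomorphism} between them, or between open subsets, we mean a $G$-equivariant homeomorphism of the spaces upstairs which induces a symplectomorphism on each orbit type stratum. A point is {\em irreducible} if its stabilizer is finite.

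A {\em dissection} $\Gamma$ is a set of non-crossing diagonals of a convex reference $n$-gon with vertices $0,\dots,n-1$. Triangulations correspond to pair-of-pants decompositions of the punctured sphere. The {\em Goldman system} \cite{Go} and the {\em bending system} \cite{KM,Kl} of $\Gamma$ are
\[
 \Theta_\Gamma(g)=\big((g_{j+1}\cdots g_k)^+\big)_{(j,k)\in\Gamma},\qquad
 \Phi_\Gamma(y)=\big((y_{j+1}+\dots+y_k)^+\big)_{(j,k)\in\Gamma}.
\]
Their components Poisson commute. For $G=SU(2)$ and a triangulation they are completely integrable systems.

Nohara and Ueda \cite[Theorem 1.1]{NU} proved that for $G=SU(2)$ and any triangulation there is a symplectomorphism $\cN_\ba\to\cM_\ba$ identifying the two systems, provided that the side lengths have sum less than one. Their proof is written for generic weights. For general $G$, Jeffrey \cite[Theorem 6.6]{Je} proved that $\cN_\ba$ and $\cM_\ba$ are symplectomorphic when $\ba$ is sufficiently small. Other approaches near the trivial connection come from the Kashiwara--Vergne problem \cite{AMe,Na,AKKN}. As algebraic varieties, the two spaces are compared in \cite{Man,MY}, and in rank two recently in \cite{MM}.

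The exact range for general $G$ is governed by the following quantity. Let $p:\g\to\mathfrak{su}(2)_\theta$ be the orthogonal projection to the subalgebra of the highest root, and measure lengths there by $|\theta^\vee|=1$. Set
\[
 \ell(y)=\sum_{i=1}^n|p(y_i)|,\qquad |\ba|=\max_{y\in\tM_\ba}\ell(y).
\]
Thus $|\ba|$ is the largest perimeter of the projection of a polygon of type $\ba$. For $SU(2)$ it is the sum of the side lengths, as in \cite{NU}. Our main result is the following.

\begin{theorem}\label{th:main}
Let $\ba\in A^n$ be any weight with $\cM_\ba\ne\emptyset$. The following are equivalent:
\begin{enumerate}
\item[(i)] $|\ba|<1$.
\item[(ii)] For every dissection $\Gamma$, in particular for every triangulation, there is an isomorphism $\psi:\cN_\ba\to\cM_\ba$ with $\psi^*\Phi_\Gamma=\Theta_\Gamma$.
\item[(iii)] $\cN_\ba$ is isomorphic to $\cM_\ba$.
\end{enumerate}
If $|\ba|>1$ and $\cN_\ba$ has an irreducible point, then the two spaces have the same dimension and $\vol\cN_\ba<\vol\cM_\ba$.
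\end{theorem}

At $|\ba|=1$ the obstruction involves the stabilizers. This cannot be avoided, since for $SU(2)$ and $n=3$ both quotients are then points.

The isomorphisms are restrictions of a single map, which compares the two systems outside the range $|\ba|<1$ as well. Let $\cP=\{y\in\g^n\mid\sum y_i=0\}$.

\begin{theorem}\label{th:all}
For each dissection $\Gamma$ there are an invariant open dense subset $\cU_\Gamma$ of $\{g\in G^n\mid g_1\cdots g_n=1\}$, a continuous invariant function $\kappa_\Gamma:\cP\to[0,\infty)$ which is positively homogeneous of degree one, and an equivariant real analytic diffeomorphism
\[
 \Psi_\Gamma:\cU_\Gamma\longrightarrow\{y\in\cP\mid\kappa_\Gamma(y)<1\},
\]
such that the following hold for every $\ba\in A^n$ with $\cM_\ba\neq\emptyset$.
\begin{enumerate}
\item[(1)] $\Psi_\Gamma$ induces an isomorphism from $\cN_\ba^\Gamma=(\tN_\ba\cap\cU_\Gamma)/G$ to $\{\kappa_\Gamma<1\}\subset\cM_\ba$, and $\Psi_\Gamma^*\Phi_\Gamma=\Theta_\Gamma$.
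\item[(2)] If $\cN^\Gamma_\ba$ is non-empty, then it is dense and of full measure in $\cN_\ba$. It is non-empty if $\cN_\ba$ has an irreducible point.
\item[(3)] The maximum of $\kappa_\Gamma$ on $\cM_\ba$ is $|\ba|$.
\end{enumerate}
\end{theorem}

The set $\cU_\Gamma$ is the locus where the holonomies along all sides and diagonals have conjugacy classes in $A$ and the holomorphic bundle attached to each cell of $\Gamma$ is trivial. For $SU(2)$ and a triangulation, $\kappa_\Gamma(y)$ is the largest perimeter of a triangle of $y$.

\begin{corollary}\label{cor:explicit}
The conditions of Theorem \ref{th:main} hold if $\sum\theta(\alpha_i)<2$. For $G=SU(r)$ and $\alpha_i=2\pi\ii\diag(\alpha_{i,1}\ge\dots\ge\alpha_{i,r})$, they hold if $\sum\alpha_{i,1}<1$ or $\sum\alpha_{i,r}>-1$. If $\alpha_{i,2}=\dots=\alpha_{i,r}$ for all $i$, then the last inequality is also necessary.
\end{corollary}

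The last case contains the completely integrable bending systems of Flaschka and Millson \cite{FM}. The bounds in the corollary correspond to the theta level and the critical level of Belkale, Gibney and Mukhopadhyay \cite{BGM}, who also raise the problem of deciding when all semistable parabolic bundles are trivial as bundles.

We construct $\Psi_\Gamma$ by a Moser flow, an idea used near the origin in \cite{AMe}. Our vector field is the real part of the Euler field on the space of Fuchsian systems. Its Liouville property comes from the symplectic nature of the monodromy map \cite{AMa,Hi,BK}, and we control it with Malgrange's tau function \cite{Mal}. A related comparison of symplectic forms through the WZNW action is given in \cite{MT}. The new points are the completeness of the flow in one direction and the computation of the time for which it exists in the other.

The plan of the paper is as follows. Section \ref{sc:forms} gives formulas for the symplectic forms. In Section \ref{sc:fuchs} we construct the vector field, and in Section \ref{sc:theta} we study its flow near the theta divisor. In Section \ref{sc:gluing} we glue the vector fields along a dissection and construct $\Psi_\Gamma$. In Section \ref{sc:wall} we analyze the first wall at which a non-trivial bundle becomes semistable, and in Section \ref{sc:blocks} we show that this wall lies at $|\ba|=1$. The proofs are completed in Section \ref{sc:proofs}.

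\section{Symplectic forms on spaces of polygons}\label{sc:forms}

Let $\fB=\Ad_GA$. The exponential map embeds $\fB$ as an open subset of $G$, whose complement is a finite union of submanifolds of codimension at least three. Hence
\[
 \cR=\{x\in\fB^n\mid e^{x_1}\cdots e^{x_n}=1\}
\]
is a connected real analytic manifold. With $\cO_\ba=\prod_i\Ad_G\alpha_i$, we identify $\tN_\ba$ with $\cR\cap\cO_\ba$ for $\ba\in A^n$.

The {\em vertices} of $x\in\cR$ are given by $v_0=v_n=1$ and $v_{i-1}=e^{x_i}v_i$. For a tangent vector $\delta$ we set $a_i=\delta v_i\,v_i^{-1}$. If $\delta x_i=[x_i,\xi_i]$, then
\begin{equation}\label{eq:rec}
 a_{i-1}+\xi_i=\Ad_{e^{x_i}}(a_i+\xi_i).
\end{equation}
Data belonging to a second tangent vector $\delta'$ are marked by a prime. The Kostant--Kirillov form on $\cO_\ba$ is $\omega_0(\delta,\delta')=\sum\la\delta x_i,\xi_i'\ra$, and it induces the symplectic structure of $\cM_\ba$.

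Fix points $-1<z_1<\dots<z_n<1$, and let $I_0,\dots,I_n$ be the intervals into which they divide the real line. Subscripts $\pm$ refer to the upper and lower half planes. The class of $\delta$ in parabolic cohomology is represented by $d\eta$, where the $\g$-valued functions $\eta_\pm$ are continuous on the closed half planes and satisfy $\eta_+(z_i)=\xi_i$ and $\eta_-=\Ad_{v_i}^{-1}(\eta_++a_i)$ on $I_i$. The symplectic structure of $\cN_\ba$ is given by the cup product \cite{GHJW}. By Stokes' theorem it is, with our choice of sign,
\begin{equation}\label{eq:omega}
 \omega(\delta,\delta')=-\int_{\PP^1}\la d\eta\wedge d\eta'\ra=\sum_{i=1}^n\la a_{i-1}-a_i,\xi_i'\ra.
\end{equation}

The paths $\gamma_i(s)=e^{sx_i}v_i$, $0\le s\le1$, form a loop $\gamma$ in $G$. Put $m_i(\delta)=\int_0^1\delta\gamma_i\,\gamma_i^{-1}ds$ and
\begin{equation}\label{eq:varpi}
 \varpi(\delta,\delta')=\sum_{i=1}^n\la m_i(\delta),\delta'x_i\ra
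 =\oint\la\gamma^{-1}\delta\gamma,\,d(\gamma^{-1}\delta'\gamma)\ra .
\end{equation}
The second expression shows that $\varpi$ is a two-form on $\cR$, and that it is unchanged if all vertices are multiplied on the right by one $G$-valued function of $x$. For the vector field $\delta x_i=[x_i,\zeta]$ generated by $\zeta\in\g$, we may therefore take $\delta v_i=-\zeta v_i$, and we get
\begin{equation}\label{eq:shift}
 \iota_\zeta\varpi=-\sum_i\la\zeta,dx_i\ra .
\end{equation}
Integrating $\partial_s(\delta\gamma_i\gamma_i^{-1})=\delta x_i+[x_i,\delta\gamma_i\gamma_i^{-1}]$ gives $a_{i-1}-a_i=\delta x_i+[x_i,m_i]$. Hence
\begin{equation}\label{eq:diff}
 \omega=\omega_0-\varpi\qquad\text{on }\tN_\ba .
\end{equation}

We use the following standard facts. Zero levels of moment maps on compact connected Hamiltonian manifolds, such as $\tM_\ba$, are connected \cite{Ki}. The spaces $\tN_\ba$ for $\ba\in\overline A^n$ are connected, and the set of $\ba$ for which they are non-empty is convex \cite{MW,AMM}. Each of $\cM_\ba$ and $\cN_\ba$ has a dense principal stratum of finite volume, which is a real analytic manifold and meets every connected open subset in a connected set \cite{SL}. The last statement applies to $\cN_\ba$ because it is a symplectic reduction \cite{Je,AMM}.

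\section{Fuchsian systems and a Liouville vector field}\label{sc:fuchs}

Let $\fB_\C\subset\g_\C$ be the set where the eigenvalues of $\ad x$ have absolute value less than $2\pi$, and define the complexification $\cR_\C$ of $\cR$ accordingly. We extend $\la\ ,\ \ra$ and $\varpi$ holomorphically. Near $z_i$ we write $w=z-z_i$, and we set $L_i=x_i/2\pi\ii$. For bounded $\arg w$, both $w^{\pm\ad L_i}$ and $\delta(w^{-L_i})w^{L_i}$ are $O(|w|^{-\varrho})$ for some $\varrho<1$, locally uniformly in $x$.

For $x\in\cR_\C$, consider holomorphic maps $Y:\PP^1\setminus[z_1,z_n]\to G_\C$ such that
\begin{equation}\label{eq:RH}
 Y_-=Y_+v_i\ \text{ on }I_i,\qquad Y_+=H_i(w)\,w^{-L_i}\ \text{ near }z_i,
\end{equation}
where $H_i$ is a $G_\C$-valued function holomorphic at $w=0$. Two local solutions differ by left multiplication by a holomorphic map, so the local solutions define a holomorphic $G_\C$-bundle $\cE_x$ on $\PP^1$. Let $\cU_\C$ be the set of $x$ for which $\cE_x$ is trivial, and put $\cU=\cU_\C\cap\cR$. On $\cU_\C$ there is a unique solution with $Y(\infty)=1$. With $h_i=H_i(0)$ it satisfies
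\[
 dY\,Y^{-1}=\sum_i\frac{R_i\,dz}{z-z_i},\qquad R_i=-\Ad_{h_i}L_i,\qquad\sum_iR_i=0 .
\]
Conversely, a Fuchsian system with $\sum R_i=0$ and $2\pi\ii R_i\in\fB_\C$ is non-resonant. Its solution with $Y(\infty)=1$ thus has the form $F_i(w)w^{R_i}h_i$ with $F_i(0)=1$, and solves \eqref{eq:RH} for some $x$. The map $R\mapsto x$ is holomorphic and injective between manifolds of the same dimension. Hence $\cU_\C$ is open and the $R_i$ are coordinates on it.

Let $E$ be the Euler vector field in these coordinates, and set $c_i=h_i^{-1}E(h_i)$. The $c_i$ are holomorphic and equivariant, vanish at $x=0$, and satisfy
\[
 E(x_i)=x_i+[x_i,c_i].
\]
The function $u=Y^{-1}E(Y)$ is the primitive of $\phi=Y^{-1}dY$ which vanishes at $\infty$, and
\begin{equation}\label{eq:c}
 u_+=c_i-L_i\log w+o(1)\qquad(w\to0).
\end{equation}
Taking real parts with respect to $\g_\C=\g\oplus\ii\g$, we obtain an invariant real analytic vector field $V$ on $\cU$ with
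\[
 V(x_i)=x_i+[x_i,\re c_i].
\]
Its flow multiplies all the weights $x_i^+$ by $e^\tau$ in time $\tau$.

\begin{proposition}\label{pr:liouville}
The one-form $\Xi=\iota_V\varpi+\sum_i\la\re c_i,dx_i\ra$ on $\cU$ satisfies $d\Xi=\varpi$.
\end{proposition}

\begin{proof}
We first show that $\varpi=d\nu$ on $\cU_\C$, where $\nu=\sum\la x_i,h_i^{-1}dh_i\ra$. This is a version of the symplectic property of the monodromy map; compare \cite{BK}.

Let $\eta=Y^{-1}\delta Y$, so that $\eta_-=\Ad_{v_i}^{-1}(\eta_++a_i)$ on $I_i$. Apply Cauchy's theorem to $\la\eta,d\eta'\ra$ on the two half planes, with discs of small radius $r$ around the $z_i$ removed. The two sides of $I_i$ together contribute $-\int\la a_i,d\eta'_+\ra$. We obtain $\sum_iJ_i=0$, where
\[
 J_i=\int_{\arg w=0}^{2\pi}\la\eta,d\eta'\ra+\la a_{i-1},\eta'(re^{2\pi\ii})\ra-\la a_i,\eta'(r)\ra ,
\]
and $\eta$ now denotes the counterclockwise continuation of $\eta_+$. Dropping the index $i$ and writing $k=H^{-1}\delta H$, we have
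\[
 \eta=w^{\ad L}\big(k+\delta(w^{-L})w^L\big),\qquad
 d\eta'=w^{\ad L}\big(dk'+([L,k']-\delta'L)\,dw/w\big).
\]
Replacing $H$ by the constant $h$ therefore changes $J$ by $O(r^{1-\varrho})$. Both before and after the replacement, $J$ is independent of $r$ by Cauchy's theorem. So we may take $H=h$ and $r=1$, that is, $Y=he^{-sx}$ for $0\le s\le1$.

Put $b=\delta\gamma_i\gamma_i^{-1}$. Then $\partial_sb=\delta x+[x,b]$ and $\partial_s\eta'=[x,\eta']-\delta'x$, so that
\begin{align*}
 J&=\int_0^1\big(\la\eta,\partial_s\eta'\ra+\partial_s\la b,\eta'\ra\big)ds\\
 &=\int_0^1\big(\la\delta x,\eta'\ra-\la\delta'x,\eta\ra-\la x,[\eta,\eta']\ra\big)ds-\la m(\delta),\delta'x\ra .
\end{align*}
For fixed $s$, the last integrand is the exterior derivative of the one-form $\la x,Y^{-1}dY\ra=\la x,h^{-1}dh\ra-s\la x,dx\ra$ on $\cU_\C$. Summing over $i$ gives $\varpi=d\nu$.

Since $\nu=-2\pi\ii\sum\la R_i,dh_i\,h_i^{-1}\ra$, its Lie derivative along $E$ is $\nu+\sum\la x_i,dc_i\ra$. Therefore $d\iota_E\varpi=\varpi-d\sum\la c_i,dx_i\ra$. Restrict this to $\cU$, where $\varpi$ is real, and take real parts.
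\end{proof}

\section{The flow near the theta divisor}\label{sc:theta}

Fix $x^0\in\cR\setminus\cU$. By the Oka--Grauert principle, \eqref{eq:RH} has a solution $Y^0$ on $|z|<2$ which depends holomorphically on $x$ near $x^0$. Put $\phi^0=(Y^0)^{-1}dY^0$. For $x\in\cU_\C$ we have $Y=FY^0$ with $F$ holomorphic on $|z|<2$, and
\begin{equation}\label{eq:F}
 \phi-\phi^0=\Ad_{Y^0}^{-1}(F^{-1}dF).
\end{equation}
The next lemma is a form of the variational formulas of Widom \cite{Wi} and Malgrange \cite{Mal}. The symbol $\equiv$ means equality up to a one-form holomorphic near $x^0$.

\begin{lemma}\label{lm:tau}
Near $x^0$ there is a holomorphic function $\sigma$ whose zero set is $\cR_\C\setminus\cU_\C$ and which satisfies, for some constant $C>0$,
\[
 \delta\log\sigma\equiv\frac{C}{2\pi\ii}\sum_i\la a_{i-1}-a_i,c_i\ra .
\]
\end{lemma}

\begin{proof}
We work in the adjoint representation, where $\tr(XX')=-C\la X,X'\ra$. Let $\mathsf T(\cdot)$ denote Toeplitz operators on the unit circle. Let $q=(Y^0)^{-1}$, and let $q_0$ be its value at $x^0$. The operator $\mathsf T(q)$ is Fredholm of index zero. It is invertible exactly when the adjoint bundle of $\cE_x$, and hence $\cE_x$ itself, is trivial.

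Choose a finite rank operator $K$ such that $\mathsf T(q_0)+K$ is invertible. Then $Q=\mathsf T(qq_0^{-1})(\mathsf T(q_0)+K)$ is invertible near $x^0$, and $\mathsf T(q)-Q$ is of trace class. Set $\sigma=\det(\mathsf T(q)Q^{-1})$. The operator $\delta Q\,Q^{-1}-\mathsf T(\delta q\,q^{-1})$ is of trace class and holomorphic near $x^0$, so
\[
 \delta\log\sigma=\tr\big(\mathsf T(\delta q)\mathsf T(q)^{-1}-\delta Q\,Q^{-1}\big)
 \equiv\tr\big(\mathsf T(\delta q)\mathsf T(q)^{-1}-\mathsf T(\delta q\,q^{-1})\big).
\]
Since $q=Y^{-1}F$, we have $\mathsf T(\delta q)\mathsf T(q)^{-1}=\mathsf T(X)\mathsf T(Y)$, where $X=-\eta^0Y^{-1}$ and $\eta^0=(Y^0)^{-1}\delta Y^0$. In terms of Fourier coefficients,
\[
 \tr\big(\mathsf T(X)\mathsf T(Y)-\mathsf T(XY)\big)=-\sum_{j>0}j\tr(X_jY_{-j})=\frac1{2\pi\ii}\oint\tr(X\,dY).
\]
Thus $\delta\log\sigma\equiv\frac C{2\pi\ii}\oint\la\eta^0,\phi-\phi^0\ra$.

Now shrink the contour onto $[z_1,z_n]$. By \eqref{eq:F} the integrand equals $\la\delta Y^0(Y^0)^{-1},F^{-1}dF\ra$, which is $O(|w|^{-\varrho})$, so the small circles contribute nothing. The two sides of $I_i$ contribute $\la a_i,\int_{I_i}(\phi_+-\phi^0_+)\ra$. By \eqref{eq:c} this is $\equiv\la a_i,c_{i+1}-c_i\ra$. Summation by parts finishes the proof.
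\end{proof}

In particular $\cR\setminus\cU$ is a real analytic subset. It is nowhere dense, since $\cR$ is connected and $0\in\cU$. We fix a Riemannian metric on $\cR$.

\begin{proposition}\label{pr:lyap}
On a neighborhood of $x^0$ in $\cR$ there is a continuous function $f\ge0$ which vanishes exactly outside $\cU$, is smooth on $\cU$, and satisfies $Vf\le-(1+|V|)$ there.
\end{proposition}

\begin{proof}
Let $M(x)=\max_{|z|=1}|\phi/dz|$. By the maximum principle, $\phi$ is $O(1+M)$ outside the unit disc and $F^{-1}dF$ is $O(1+M)$ inside it. By \eqref{eq:F}, both bounds extend slightly across the circle. It follows from \eqref{eq:c} that the $c_i$ are $O(1+M)$, and hence so are $V$ and $d\log\sigma$. The \L ojasiewicz inequality $|d\sigma|\ge|\sigma|^{1-\epsilon}$, valid near $x^0$ for some $\epsilon>0$, now gives $M\ge C_1|\sigma|^{-\epsilon}$ with $C_1>0$. In particular $M\to\infty$ as $x\to x^0$.

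We claim that $V\log|\sigma|\le-C_2M^2$ near $x^0$ for some $C_2>0$. Take any sequence in $\cU$ tending to $x^0$. By Montel's theorem we may pass to a subsequence along which $\phi/M$ and $F^{-1}dF/M$ converge. The limit $\psi$ of $\phi/M$ is a non-zero holomorphic form on $\PP^1\setminus[z_1,z_n]$. It satisfies $\psi_-=\Ad_{v_i}^{-1}\psi_+$ on $I_i$, and it is $O(|w|^{-\varrho})$ at each $z_i$ by \eqref{eq:F}. So $\psi$ is square integrable, and its primitive $U$ with $U(\infty)=0$ is continuous on the closed half planes. Dominated convergence gives $c_i/M\to U_+(z_i)$.

There are constants $b_i$, with $b_0=b_n=0$, such that $U_-=\Ad_{v_i}^{-1}(U_++b_i)$ on $I_i$. Continuity of $U_-$ at $z_i$ says that they solve \eqref{eq:rec} with $\xi_i=U_+(z_i)$. Hence $a_i(V)/M\to\re b_i$. By Lemma \ref{lm:tau} and the Stokes formula \eqref{eq:omega} for $\eta=\re U$ and $\eta'=\im U$,
\[
 \frac{V\log|\sigma|}{M^2}\longrightarrow\frac C{2\pi}\sum_i\la\re(b_{i-1}-b_i),\im U_+(z_i)\ra
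 =-\frac C{2\pi}\int_{\PP^1}\la\re\psi\wedge\im\psi\ra<0 .
\]
This proves the claim. It follows that $V|\sigma|^\epsilon\le-\epsilon C_1C_2M$, so a large multiple of $|\sigma|^\epsilon$ has the required properties.
\end{proof}

\begin{corollary}\label{cor:flow}
The flow of $V$ on $\cU$ exists for all negative times, and the forward lifetime $\tau_*:\cU\to(0,\infty]$ is continuous.
\end{corollary}

\begin{proof}
By Proposition \ref{pr:lyap}, a forward trajectory starting at a point $x$ close enough to $x^0$ has length and lifetime at most $f(x)$. Thus
\begin{equation}\label{eq:life}
 \tau_*(x)\to0\qquad\text{as }x\to x^0\in\cR\setminus\cU .
\end{equation}
A backward trajectory stays in a compact subset of $\cR$, because its weights decrease. If it had finite lifetime, it would accumulate at a point of $\cR\setminus\cU$. This contradicts \eqref{eq:life}, since $\tau_*$ increases along it.

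The function $\tau_*$ is lower semicontinuous, and it is bounded above by the continuous function $\tau_0=-\log\max_i\theta(x_i^+)$. So it is continuous wherever $\tau_*=\tau_0$. If $\tau_*(x)<\tau_0(x)$, the forward trajectory of $x$ accumulates at some $x^0\in\cR\setminus\cU$. Nearby trajectories come close to $x^0$ before the time $\tau_*(x)$, and \eqref{eq:life} gives upper semicontinuity at $x$.
\end{proof}

\section{Gluing and Goldman systems}\label{sc:gluing}

Fix a dissection $\Gamma$. An {\em edge} is a side of the reference polygon or a diagonal in $\Gamma$. Let $\cR_\Gamma\subset\cR$ be the set where $v_jv_k^{-1}\in\exp\fB$ for every edge $(j,k)$, and set $x_{jk}=\log(v_jv_k^{-1})=-x_{kj}$. Each of these conditions removes a set of codimension at least three, so $\cR_\Gamma$ is connected and dense.

For a cell $C$ of $\Gamma$ with $m$ sides, the $x_e$ along its boundary define a map $\pi_C$ from $\cR_\Gamma$ to the space $\cR$ for $m$-gons. We apply the previous two sections to each cell, with any choice of marked points, and define
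\[
 \cU_\Gamma=\{x\in\cR_\Gamma\mid\pi_C(x)\in\cU\text{ for all cells }C\}.
\]
This is the complement of a proper analytic subset of $\cR_\Gamma$, and hence it is dense.

The cells are arranged in a tree. So there are unique functions $p_e:\cU_\Gamma\to\g$, indexed by unoriented edges, such that $p_e=0$ for the $n$-th side and, for each cell $C$, the difference $p_e-\pi_C^*\re c_e$ is the same for all edges $e$ of $C$. Define
\[
 V_\Gamma(x_e)=x_e+[x_e,p_e]\qquad\text{for all edges }e .
\]
On each cell this is the sum of $V$ and an infinitesimal conjugation. It therefore preserves the relations among the $x_e$, and defines an invariant real analytic vector field on $\cU_\Gamma$.

The map $\pi_C$ sends trajectories of $V_\Gamma$ to trajectories of $V$ modulo $G$, and $\prod_C\pi_C$ is proper. Thus Corollary \ref{cor:flow} holds for $V_\Gamma$, with lifetime $\min_C\tau_*\circ\pi_C$.

In \eqref{eq:varpi}, reversing an edge preserves $m_e$ and changes the sign of $x_e$. Hence $\varpi=\sum_C\pi_C^*\varpi$. By \eqref{eq:shift}, the form $\Xi$ does not change when a common function is added to all $\re c_i$, both in $V$ and in the second term. Summing over the cells, the terms $\la p_e,dx_e\ra$ of the diagonals cancel, and we get $\iota_{V_\Gamma}\varpi+\sum_{i=1}^n\la p_i,dx_i\ra=\sum_C\pi_C^*\Xi$. Proposition \ref{pr:liouville} gives
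\begin{equation}\label{eq:lie}
 \mathcal L_{V_\Gamma}\varpi=\varpi-d\sum_{i=1}^n\la p_i,dx_i\ra .
\end{equation}

\begin{proof}[Construction of $\Psi_\Gamma$ and proof of Theorem \ref{th:all} (1)]
Let $F_t$, for $0<t\le1$, be the flow of $V_\Gamma$ at time $\log t$. It multiplies the weights by $t$, so $F_t(x)\to0$ as $t\to0$. The linear part of $V_\Gamma$ at $0$ is the Euler field of $T_0\cR=\cP$. By Poincar\'e's linearization theorem, an analytic germ with differential the identity takes $V_\Gamma$ to this Euler field. The flow extends the germ to an equivariant real analytic open embedding
\[
 \Psi_\Gamma=\lim_{t\to0}t^{-1}F_t:\cU_\Gamma\to\cP,
\]
where the limit is taken in $C^\infty_{\mathrm{loc}}(\cU_\Gamma,\g^n)$.

The image is open and star-shaped. Let $\kappa_\Gamma$ be its Minkowski functional. Then $-\log\kappa_\Gamma\circ\Psi_\Gamma$ is the lifetime, so $\kappa_\Gamma$ is continuous on the image, and everywhere by homogeneity.

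Let $y=\Psi_\Gamma(x)$. The element $t^{-1}x_{jk}(F_t(x))$ stays in one adjoint orbit, and for $j<k$ it tends to $y_{j+1}+\dots+y_k$. Hence $\Psi_\Gamma$ preserves the weights $\ba$, and $\Psi_\Gamma^*\Phi_\Gamma=\Theta_\Gamma$.

Let $S$ be a submanifold contained in $\tN_\ba\cap\cU_\Gamma$, and put $y(t)=t^{-1}F_t:S\to\cO_\ba$. Then $t\dot y_i=[y_i,p_i]$, and Cartan's formula and \eqref{eq:lie} give
\[
 t\frac d{dt}\,y(t)^*\omega_0=-d\sum_i\la p_i\circ F_t,dy_i(t)\ra=t\frac d{dt}\big(t^{-1}F_t^*\varpi\big).
\]
So $y(t)^*\omega_0-t^{-1}F_t^*\varpi$ is independent of $t$. At $t=1$ it is $\omega$, by \eqref{eq:diff}. As $t\to0$ it tends to $\Psi_\Gamma^*\omega_0$, because $F_t^*\varpi=O(t^2)$. We conclude by applying this to the orbit type strata.
\end{proof}

For the empty dissection we write $\Psi$ and $\kappa$. Let $y_C$ be the polygon formed by the cell $C$ of $y$. The construction shows that
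\begin{equation}\label{eq:kappa}
 \kappa_\Gamma(y)=\max_C\kappa(y_C),\qquad\kappa_\Gamma(y)\ge\theta(y_i^+).
\end{equation}

\begin{lemma}\label{lm:whole}
If $\tM_\ba\ne\emptyset$ and $\kappa_\Gamma<1$ on $\tM_\ba$, then $\tN_\ba\subset\cU_\Gamma$. Hence $\Psi_\Gamma$ gives an isomorphism $\cN_\ba\to\cM_\ba$.
\end{lemma}

\begin{proof}
The set $\tN_\ba\cap\cU_\Gamma=\Psi_\Gamma^{-1}(\tM_\ba)$ is non-empty, compact, and open in the connected space $\tN_\ba$.
\end{proof}

\begin{lemma}\label{lm:nonempty}
Suppose that some $x\in\tN_\ba$ has $\sum x_i$ orthogonal to its infinitesimal stabilizer $\g_x$. Then $\cN^\Gamma_\ba\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $K$ be the centralizer of a maximal abelian subalgebra $\mathfrak s\subset\g_x$, and let $K'=[K,K]$. The $x_i$ lie in $\mathfrak k=\mathfrak s\oplus\mathfrak k'$, their $\mathfrak s$-components add up to zero, and $\g_x\cap\mathfrak k'=0$. Hence $x'\mapsto\prod e^{tx'_i}$ maps $\prod\Ad_Kx_i$ to $K'$, and for $t=1$ it is a submersion at $x$. So $\tN_{t\ba}\ne\emptyset$ for some $t>1$ with $t\ba\in A^n$.

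Approximate a point of $\tN_{t\ba}$ by points of $\cU_\Gamma$. Their images under $\Psi_\Gamma$ accumulate at some $y\in\tM_{t\ba}$ with $\kappa_\Gamma(y)\le1$. Then $y/t\in\tM_\ba$ and $\kappa_\Gamma(y/t)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all} (2)]
The second assertion follows from Lemma \ref{lm:nonempty}. For the first, note that $\Delta=\Theta_\Gamma(\cN_\ba)$ consists of those weights on the diagonals for which every cell has a non-empty moduli space. So $\Delta$ is convex. The fibers of $\Theta_\Gamma$ are connected, because the moduli spaces of the cells and the centralizers of elements of $G$ are connected. Hence $\cN'=\Theta_\Gamma^{-1}(\Delta\cap A^\Gamma)=(\tN_\ba\cap\cR_\Gamma)/G$ is a connected open set. It is non-empty by assumption.

Consider the sum of the dimensions of the centralizers of the holonomies along the diagonals. If we move a point of $\Delta\setminus A^\Gamma$ halfway to a point of $\Delta\cap A^\Gamma$, this sum strictly decreases. So the locus where the sum is minimal lies in $\cN'$. In the principal stratum, this locus is the complement of a proper analytic subset. Thus $\cN'$ has full measure. Finally, the principal stratum of $\cN'$ is connected, and $\cN'\setminus\cN^\Gamma_\ba$ meets it in a proper analytic subset by Lemma \ref{lm:tau}.
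\end{proof}

\begin{lemma}\label{lm:end}
For every $x^0\in\tN_\ba\setminus\cU$ there is $y\in\tM_\ba$ with $\kappa(y)\le1$ such that $\Psi^{-1}(ty)\to x^0$ as $t\uparrow1$.
\end{lemma}

\begin{proof}
Choose $x^{(m)}\in\cU$ tending to $x^0$ such that $\Psi(x^{(m)})$ has a limit $y$. Let $D_r$ be the closed ball of small radius $r$ about $x^0$. Follow the backward trajectory of a point $x^{(m)}\in D_{r/4}$ until it leaves $D_r$. Once it has left $D_{r/2}$, we have $f\ge r/4$ by Proposition \ref{pr:lyap}. The field $V$ is bounded on the compact set $D_r\cap\{f\ge r/4\}$. So the trajectory stays in $D_r$ for a positive time independent of $m$. Letting $m\to\infty$, we get $\Psi^{-1}(ty)\in D_r$ for all $t<1$ close to $1$.
\end{proof}

\section{The first wall in moduli spaces of parabolic bundles}\label{sc:wall}

Set $k(\ba)=\max_{\tM_\ba}\kappa$. The goal of this section and the next is to prove $k(\ba)=|\ba|$. Note that $\theta(\alpha_i)\le|\ba|$. Indeed, we can rotate a polygon so that $y_i=\alpha_i$, and the perimeter of its projection is then at least $2|p(\alpha_i)|=\theta(\alpha_i)$.

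Let $W$ be the Weyl group and $\Lambda$ the coroot lattice. For $\xi\in\g$, let $P(\xi)\subset G_\C$ be the parabolic subgroup given by the non-negative eigenspaces of $\ad\xi/2\pi\ii$, so that $\Ad_G\xi=G_\C/P(\xi)$. Assume that the $\alpha_i$ are regular, and let $b_i\in W\alpha_i$. For a connected subgroup $S\supset T_\C$, a {\em marked $S$-bundle of type $b$} is an $S$-bundle $F$ on $\PP^1$ with a reduction to $S\cap P(b_i)$ at each $z_i$. Let $F(\mathfrak s)_\pa$ be the sheaf of sections of the adjoint bundle which preserve the markings. Marked $S$-bundles of given type and degree form a smooth stack of dimension $-\chi(F(\mathfrak s)_\pa)$.

Parabolic bundles are marked $G_\C$-bundles, and we write $\cB$ for their stack. By the Bruhat decomposition, a reduction of a parabolic bundle to $P(\xi)$, for $\xi\in\ft$, is a marked $P(\xi)$-bundle of some type $b$. By Grothendieck's theorem, its Levi quotient comes from a $T_\C$-bundle given by some $\lambda\in\Lambda$, with root line bundles $\cO(\beta(\lambda))$. A parabolic bundle is {\em $t$-semistable} if
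\begin{equation}\label{eq:ss}
 \la\xi,\lambda+t\textstyle\sum_ib_i\ra\le0
\end{equation}
for all such reductions. It is enough to test maximal parabolic subgroups. For $t\ba\in A^n$ we use the following parts of the Mehta--Seshadri theory \cite{MS,BR,TW,BS}.
\begin{enumerate}
\item[(a)] Semistability is open. If a reduction of a semistable bundle gives equality in \eqref{eq:ss}, then its Levi quotient induces a semistable bundle.
\item[(b)] For $x\in\tN_{t\ba}$, the bundle $\cE_x$ with its natural markings is $t$-semistable, and its automorphism group has Lie algebra $\g_x\otimes\C$. Every $t$-semistable bundle degenerates to some $\cE_x$.
\item[(c)] Let $L$ be a Levi subgroup. A $t$-stable marked $L$-bundle, with $\lambda+t\sum b_i$ orthogonal to the center of $L$, induces $\cE_x$ for some $x$ with $x_i\in\Ad_{L\cap G}(tb_i)$.
\end{enumerate}
Triviality of a bundle is an open condition. So (b) and Lemma \ref{lm:whole} show:
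\begin{equation}\label{eq:trivial}
 \text{if }t\,k(\ba)<1,\text{ then all $t$-semistable bundles are trivial as $G_\C$-bundles.}
\end{equation}

We call $\ba$ {\em generic} if it is rational and regular, no sum $\sum b_i$ lies in a hyperplane spanned by coroots, and no vector $\lambda+t\sum b_i$ with $\lambda\in\Lambda$, $t>0$ and $t\ba\in A^n$ lies in a subspace of codimension two spanned by coroots. Since $t\sum b_i$ is bounded, the last two conditions exclude only subsets of finitely many hyperplanes.

\begin{proposition}\label{pr:wall}
Let $\ba$ be generic with $\cM_\ba\ne\emptyset$. Then $k(\ba)\le|\ba|$. If moreover $k(\ba)>\max_i\theta(\alpha_i)$, then there are $x\in\tN_{\ba/k(\ba)}$ and a fundamental coweight $\xi\in\g_x$ such that $\la\xi,\sum x_i\ra$ is a non-zero element of $\la\xi,\Lambda\ra$.
\end{proposition}

\begin{proof}
We may assume $k(\ba)>\max\theta(\alpha_i)$. Put $t_0=1/k(\ba)$.

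{\em Step 1: a dimension count.} Let $y$ maximize $\kappa$ on $\tM_\ba$. As $t\uparrow t_0$, the points $\Psi^{-1}(ty)$ accumulate at a point of $\tN_{t_0\ba}\setminus\cU$. So the $t_0$-semistable locus of $\cB$ meets the locus of non-trivial bundles. The latter is a divisor, cut out by the determinant of the cohomology of $\ad\cE(-1)$.

By \eqref{eq:trivial}, each bundle in the intersection is unstable for all $t<t_0$. It therefore has a reduction to $P(-\xi)$, for a fundamental coweight $\xi$, with
\begin{equation}\label{eq:wall}
 \la\xi,\lambda\ra=-t_0\la\xi,\textstyle\sum b_i\ra<0 .
\end{equation}
There are finitely many choices of $\xi$, the type and the degree. The stack of marked $P(-\xi)$-bundles is representable over $\cB$. So for one of the choices it has dimension at least $\dim\cB-1$ and contains a $t_0$-semistable bundle.

Fix this choice. Let $P=P(\xi)$ be the opposite parabolic subgroup, with Levi subgroup $L$ and nilradical $\fn$. The dimension estimate says that
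\begin{equation}\label{eq:chi}
 \chi(F_L(\fn)_\pa)\ge-1
\end{equation}
for marked $L$-bundles $F_L$ of this type and degree. By (a), one of them induces a $t_0$-semistable bundle.

{\em Step 2: the opposite reduction.} The stack of marked $P$-bundles of this type and degree is smooth and connected, hence irreducible. Since $\la\xi,\lambda\ra<0$, it contains a reduction of the trivial $G_\C$-bundle, given by a cover of the Schubert curve in $G_\C/P$. So a general member $F$ is trivial as a $G_\C$-bundle, and both $F$ and its Levi quotient $F_L$ induce $t_0$-semistable bundles. From now on $\lambda$ refers to this $F_L$.

By genericity $F_L$ is stable, so it induces a bundle $\cE_x$ as in (c). Then $\la\xi,\sum x_i\ra=-\la\xi,\lambda\ra$, which proves the second assertion. The algebra $H^0(F_L(\g_\C)_\pa)\cong\g_x\otimes\C$ is abelian because $x_1$ is regular, and it contains $\xi$. Hence $H^0(F_L(\fn)_\pa)=0$, and \eqref{eq:chi} gives $h^1(F_L(\fn)_\pa)\le1$.

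{\em Step 3: reduction to a long root.} Marked $P$-bundles with Levi quotient $F_L$ are torsors under a sheaf of unipotent groups. This sheaf has a central filtration whose quotients are the $\xi$-weight summands of $F_L(\fn)_\pa$. Every such torsor reduces to any subsheaf of groups whose graded pieces surject onto the first cohomology of these quotients. To see this, correct a \v Cech cocycle on two affine charts one weight at a time. The same holds without markings.

Now $H^1(F_L(\fn))$ is a quotient of $H^1(F_L(\fn)_\pa)$. It is non-zero, since otherwise the $G_\C$-bundle induced by $F$ would be the non-trivial bundle given by $\lambda\ne0$. So both groups are one-dimensional. Exactly one root $\beta$ of $\fn$ has $\beta(\lambda)\le-2$, and for this root $\beta(\lambda)=-2$.

Let $H\supset L$ be the connected reductive subgroup whose roots are those $\beta'$ with $\beta'(\xi)\in\mathbb Z\beta(\xi)$. By the above, $F$ reduces to a marked $(P\cap H)$-bundle. After forgetting the markings, this reduces further to a non-split $T_\C U_\beta$-bundle, where $U_\beta$ is the root subgroup. The non-split extension of $\cO(1)$ by $\cO(-1)$ is trivial, so the induced $T_\C\cdot SL(2)_\beta$-bundle is the one given by $\lambda+\beta^\vee$. Therefore $\lambda=-\beta^\vee$ and this bundle is trivial. In its trivialization, the reduction to $P$ is a map from $\PP^1$ to the curve
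\[
 Z=SL(2)_\beta\cdot\xi=\Ad_{SU(2)_\beta}\xi\subset G_\C/P .
\]

The root $\beta$ is long. Otherwise $j\beta=\beta_1+\beta_2$ for some $j\in\{2,3\}$ and long roots with $\beta_1(\beta^\vee)=\beta_2(\beta^\vee)=j$. One of these would be a second root of $\fn$ with value at most $-2$ on $\lambda$.

Choose positive roots for $L$ such that $\beta$ is antidominant, and add the roots of $\fn$ in $H$. This gives a Borel subgroup $B\subset P\cap H$ of $H$. If $\beta$ were a sum of two positive roots of $H$, one summand would be a root of $L$. Since $\beta$ is long, this summand would pair positively with $\beta$, a contradiction. So $\beta$ is simple for $B$, and $Z$ is a Schubert curve preserved by $B$. By the Iwasawa decomposition, every $H$-translate of $Z$ is an $(H\cap G)$-translate.

{\em Step 4: a polygon of large perimeter.} In the trivialization, the markings are points $y_i\in H/(H\cap P(b_i))=\Ad_{H\cap G}b_i$. For constant reductions, \eqref{eq:ss} is the Hilbert--Mumford criterion, and the inequalities are strict by genericity. So $(y_i)$ is stable for $G_\C$, and hence for $H$. By the Kempf--Ness theorem, we can change the trivialization by an element of $H$ so that $\sum y_i=0$. By Step 3, a further change by $H\cap G$ makes the reduction take values in $Z$ again.

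Let $\xi_i=\Ad_{s_i}\xi$, with $s_i\in SU(2)_\beta$, be the value of the reduction at $z_i$. The pair $(\xi_i,y_i)$ is in the $G_\C$-orbit of $(\xi,b_i)$. This implies $\la\xi_i,y_i\ra\ge\la\xi,b_i\ra$, because the downward gradient flow of $\la\xi,\cdot\ra$ contracts $P\cdot b_i$ onto $L\cdot b_i$. Since $\xi-\frac12\beta(\xi)\beta^\vee$ is fixed by $SU(2)_\beta$ and $\sum y_i=0$, equation \eqref{eq:wall} gives
\[
 \frac{\beta(\xi)}{t_0}=\sum_i\la\xi,b_i\ra\le\sum_i\la\xi_i,y_i\ra
 =\beta(\xi)\sum_i\tfrac12\la\Ad_{s_i}\beta^\vee,y_i\ra .
\]
The root $\beta$ is conjugate to $\theta$, and $|p(X)|=\frac12\max_{s\in SU(2)_\theta}\la\Ad_s\theta^\vee,X\ra$. So the last sum is at most $|\ba|$.
\end{proof}

\section{Conformal blocks and perimeters}\label{sc:blocks}

Let $\ba\in A^n$ be rational and regular, and identify $\ft$ with $\ft^*$. For sufficiently divisible $N$, let $\VV_N$ be the tensor product of the irreducible representations with highest weights $N\alpha_i$. Let $e_i$ be a root vector of $\theta$ acting on the $i$-th factor.

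We recall three known results. First, there is a line bundle on $\cB$ whose sections over the $1$-semistable locus form the space of conformal blocks of level $N$ with weights $N\alpha_i$ \cite{LS,Te}. On the locus $[\cO_\ba/G_\C]$ of trivial bundles, it is the Borel--Weil line bundle with sections $\VV_N^*$. Second, the space of conformal blocks has the same dimension as
\begin{equation}\label{eq:cb}
 \{\varphi\in\VV_N^G\mid(z_1e_1+\dots+z_ne_n)^{N+1}\varphi=0\}
\end{equation}
by \cite{FSV,Be}. Third, this dimension does not depend on the distinct points $z_i\in\C$ \cite{TUY}.

\begin{proposition}\label{pr:blocks}
If $\ba$ is generic and $y\in\tM_\ba$ is irreducible, then $\ell(y)\le k(\ba)$.
\end{proposition}

\begin{proof}
Suppose not. After a rational rescaling we have $k(\ba)<1<\ell(y)$. By \eqref{eq:trivial}, the $1$-semistable locus is a non-empty open subset of $[\cO_\ba/G_\C]$. So the space of conformal blocks has dimension at least $\dim\VV_N^G$, and \eqref{eq:cb} equals $\VV_N^G$ for all choices of the $z_i$. Thus every monomial of degree $N+1$ in the $e_i$ kills $\VV_N^G$.

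Decompose an invariant under $SU(2)_\theta^n$. Realize the representation of spin $j_i$ by polynomials in a variable $s_i$, with $e_i=\partial/\partial s_i$. The component of spins $(j_1,\dots,j_n)$ has total weight zero, so it is homogeneous of degree $\sum j_i$. It therefore vanishes unless $\sum j_i\le N$.

Choose $u_i\in\Ad_{SU(2)_\theta}(\theta^\vee/2)$ with $\la u_i,y_i\ra=|p(y_i)|$. Let $\mathbf u$ be the Hermitian operator on $\VV_N$ obtained by letting $u_i/2\pi\ii$ act on the $i$-th factor and summing over $i$. We have shown that $\VV_N^G$ lies in the spectral subspace $\mathbf u\le N$. The same holds with $mN$ in place of $N$.

Let $v\in\VV_N$ be the tensor product of the unit extremal vectors corresponding to the $y_i$, so that $(\mathbf uv,v)=N\ell(y)>N$. The spectral measure of $\mathbf u$ at $v^{\otimes m}\in\VV_{mN}$ is the law of a sum of $m$ independent copies of a bounded random variable with mean $N\ell(y)$. By Hoeffding's inequality, the squared norm of the projection of $v^{\otimes m}$ to the invariants decays exponentially in $m$. This squared norm equals
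\[
 \int_G(gv,v)^m\,dg .
\]
On the other hand, $|(gv,v)|=1$ only on the finite group $G_y$, where $(gv,v)$ is a character. Since $\sum y_i=0$, we have $(e^\zeta v,v)=1-\frac12\|\zeta v\|^2+O(|\zeta|^3)$, and the quadratic term is non-degenerate. For $m$ divisible by $|G_y|$, Laplace's method shows that the integral is asymptotic to a positive multiple of $m^{-\dim G/2}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{th:k}
We have $k(\ba)=|\ba|$ for every $\ba\in\ft_+^n$ with $\cM_\ba\ne\emptyset$.
\end{theorem}

\begin{proof}
Since $n\ge3$, the irreducible polygons with regular sides form an open dense subset of $\cP$. On this subset the map $y\mapsto y^+=(y_i^+)_i$ is a submersion. So the irreducible polygons with generic weight are dense in $\cP$. They satisfy $\kappa(y)\le|y^+|$ and $\ell(y)\le k(y^+)$, by Propositions \ref{pr:wall} and \ref{pr:blocks}. The left sides are continuous, and the right sides are upper semicontinuous because $y\mapsto y^+$ is proper. Hence both inequalities hold on all of $\cP$.
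\end{proof}

\section{Goldman systems and bending systems}\label{sc:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) $\Rightarrow$ (ii). Let $y\in\tM_\ba$, and let $C$ be a cell of $\Gamma$. Take any polygon with the same weights as $y_C$. Each of its sides is conjugate to the sum of a chain of consecutive sides of $y$, and we replace it by the corresponding conjugate of that chain. This produces a point of $\tM_\ba$, and $\ell$ does not decrease, by the triangle inequality. Thus $|y_C^+|\le|\ba|$. By \eqref{eq:kappa} and Theorem \ref{th:k},
\begin{equation}\label{eq:upper}
 \kappa_\Gamma\le|\ba|\qquad\text{on }\tM_\ba .
\end{equation}
So (ii) follows from Lemma \ref{lm:whole} and Theorem \ref{th:all} (1).

The implication (ii) $\Rightarrow$ (iii) is clear. It remains to exclude (iii) when $|\ba|\ge1$. For $\xi\in\g$, a superscript $\xi$ denotes the fixed locus. We use that $\la\xi,\sum y_i\ra$ is locally constant on $\cO_\ba^\xi$. We also use that, when $\kappa(y)\le1$, the path $t^{-1}\Psi^{-1}(ty)$ for $0<t<1$ lies in $\cO_\ba$, starts from $y$, and is fixed by $G_y$.

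{\em The case $|\ba|>1$.} Suppose first that $\tN_\ba\cap\cU\ne\emptyset$. By Theorem \ref{th:all} (1) and (2), the two spaces have the same dimension, and $\vol\cN_\ba$ is the volume of $\{\kappa<1\}\subset\cM_\ba$. This set misses the open set $\{\kappa>1\}$, which is non-empty by Theorem \ref{th:k}. So $\vol\cN_\ba<\vol\cM_\ba$. In view of Lemma \ref{lm:nonempty}, this also proves the last assertion of the theorem.

Suppose next that $\tN_\ba\cap\cU=\emptyset$ and that (iii) holds. Then there is $x\in\tN_\ba$ such that $\dim\g_x$ is the minimal dimension of a stabilizer in $\tM_\ba$. By Lemma \ref{lm:end}, $x$ is the endpoint of the path starting from some $y\in\tM_\ba$. We have $\g_y\subset\g_x$, and hence $\g_y=\g_x$. It follows that $\la\xi,\sum x_i\ra=\la\xi,\sum y_i\ra=0$ for all $\xi\in\g_x$. This contradicts Lemma \ref{lm:nonempty}.

{\em The case $|\ba|=1$.} Approximate a maximum point of $\kappa$ on $\tM_\ba$ by polygons with generic weights $\ba^{(m)}$. Then $k(\ba^{(m)})\to1>\max\theta(\alpha_i)$. Apply the second assertion of Proposition \ref{pr:wall} and pass to a subsequence. Since $\la\xi,\Lambda\ra$ is discrete, we obtain $x\in\tN_\ba$ and $\xi\in\g_x$ with $\la\xi,\sum x_i\ra\ne0$.

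Each component of $\cO^\xi_\ba$ is a compact connected Hamiltonian space for the centralizer of $\xi$, so it meets $\tM_\ba$ in a connected set. If it contains a point $y\in\tM_\ba$, then it also meets $\tN_\ba$, at any accumulation point of the path from $y$ as $t\uparrow1$. The component containing $x$ meets $\tN_\ba$ but not $\tM_\ba$. Therefore $\tN_\ba^\xi$ has more connected components than $\tM_\ba^\xi$, and there is no equivariant homeomorphism $\tN_\ba\to\tM_\ba$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all} (3)]
By \eqref{eq:upper}, the maximum is at most $|\ba|$. If it were smaller, we could rescale so that $\max\kappa_\Gamma<1\le|\ba|$. Then $\ba\in A^n$ by \eqref{eq:kappa}, and Lemma \ref{lm:whole} would contradict Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
The first assertion follows from $|p(y_i)|\le\frac12\theta(\alpha_i)$. For $SU(r)$, let $\mu_i\ge\mu'_i$ be the eigenvalues of the compression of $y_i/2\pi\ii$ to the plane spanned by the first and last basis vectors. Then $|p(y_i)|=(\mu_i-\mu_i')/2$ and $\sum(\mu_i+\mu'_i)=0$. Hence $\ell(y)=\sum\mu_i=-\sum\mu_i'$. By interlacing, $\mu_i\le\alpha_{i,1}$ and $\mu_i'\ge\alpha_{i,r}$, and the second inequality is an equality when $\alpha_{i,2}=\dots=\alpha_{i,r}$.
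\end{proof}

\end{document}
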